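\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharpness of the planar matching transition]
{On the sharpness of the phase transition for random planar matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $2n$ points on a line and allow each pair of them independently with
probability $p$. We prove that the existence of a non-crossing perfect
matching by allowed pairs has a sharp transition at a constant $p_c$, as
predicted by Lokhov, Valba, Tamm and Nechaev. Below $p_c$, every
non-crossing matching misses a positive fraction of the points. Above
$p_c$, a perfect one exists with probability exponentially close to one,
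and their number grows at a deterministic exponential rate. At $p_c$, a
perfect one almost surely exists for infinitely many $n$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
The planar matching problem asks whether the Erd\H{o}s--R\'enyi graph on
$2n$ ordered vertices has a perfect matching in which no two edges cross.
Lokhov, Valba, Tamm and Nechaev~\cite{LVTN13} proposed it as a random
constraint satisfaction problem. It is also the zero temperature case of
a simple model of RNA secondary structure (cf.~\cite{BH02}). From
simulations and mean field calculations, they predicted the following
picture in~\cite{LVTN13,LVNT14}. There is a single critical edge density
$p_c\approx0.379$. Above it, the probability of a perfect matching tends
to one, and the mean fraction of unmatched vertices vanishes exponentially
fast. Below it, this fraction has a positive limit, which is approached as
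a power law.

Two elementary facts support this picture. Counting matchings shows that
a positive fraction stays unmatched for $p<1/4$, and a greedy algorithm
matches almost all vertices for $p\ge1/2$. In addition, the general
theorems of~\cite{Tal94,FK96} give a narrow threshold for each $n$. They
do not show that these thresholds converge, and they leave room for an
intermediate phase in which matchings are almost perfect but not perfect.
To our knowledge, both points have remained open. A similar difficulty is
pointed out in~\cite{AHKOSV} for Catalan percolation, a model of random
triangulations introduced in~\cite{GK23}; bounds on its thresholds are
found in~\cite{AHKOSV,KZZ25}. For non-crossing matchings of random words,
see~\cite{GK20}.

In this paper we prove the picture described above, apart from the
numerical value of $p_c$. We also show that arbitrarily long perfect
matchings are already present at the critical point.

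\subsection{Setting and main results}
For integers $a,b$, we write $[a,b]=\{x\in\Z:a\le x\le b\}$ and call such
a set an interval. Let $p\in(0,1)$. Each pair $\{x,y\}\subset\Z$ is
\emph{open} with probability $p$ and \emph{closed} otherwise,
independently of the other pairs. Two disjoint sets \emph{cross} if there
are $x<x'<y<y'$ with $x,y$ in one of them and $x',y'$ in the other. A
\emph{planar matching} of a finite set $V\subset\Z$ is a partition of $V$
into open pairs no two of which cross. If one exists, we say that $V$ is
\emph{matchable}. The empty set is matchable. Let
\begin{equation}
 A_n=\{[1,2n]\text{ is matchable}\},\qquad q_n(p)=P_p(A_n).
\end{equation}
We omit $p$ from the notation when it is clear.

Let $D(V)$ be the least number of vertices whose removal makes $V$
matchable, and let $D_n=D([1,2n])$. Since $D$ is subadditive over adjacent
intervals, Kingman's theorem gives
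\begin{equation}\label{delta}
 \lim_{n\to\infty}\frac{D_n}{2n}=\delta(p)
 \stackrel{\rm def}=\inf_{k\ge1}\frac{E[D([1,k])]}{k}
 \quad\text{almost surely}.
\end{equation}

\begin{thm}\label{main}
There exists $p_c\in[1/4,1/2]$ with the following properties.
\begin{enumerate}
\item If $p<p_c$, then $\delta(p)>0$, and there is $c(p)>0$ such that
$q_n(p)\le e^{-c(p)n}$ for all $n\ge1$.
\item If $p>p_c$, then there is $c(p)>0$ such that
$q_n(p)\ge1-e^{-c(p)n}$ for all $n\ge1$.
\item If $p=p_c$, then almost surely $A_n$ occurs for infinitely many
$n$. In particular $\delta(p_c)=0$. On the other hand,
\begin{equation}\label{critical}
 \min\{q_n(p_c),q_{n+1}(p_c)\}\le1-\frac1{40n}\quad\text{for all }n\ge1.
\end{equation}
\end{enumerate}
\end{thm}

The remaining results are in Section~\ref{applications}.
Theorem~\ref{growth} shows that the number of planar matchings grows at a
deterministic exponential rate for $p>p_c$. Theorem~\ref{finite} gives
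the power law bounds for $p<p_c$, and Theorem~\ref{window} bounds the
width of the transition from below.

\begin{rem}
Each of the phases $p<p_c$ and $p>p_c$ is characterized by a strict
inequality between polynomials in $p$ at some finite size (see
Propositions~\ref{subcriterion} and~\ref{supercriterion}). Hence $p_c$ can
in principle be computed to any precision. We do not determine whether
$q_n(p_c)$ stays away from $0$ and $1$.
\end{rem}

\section{Proof of Theorem~\ref{main}}
We first describe the plan. Call a vertex \emph{isolated} if it is an
endpoint of no nonempty matchable interval. The proof has two main parts.
\begin{enumerate}
\item If isolated vertices exist, then $q_n$ decays exponentially, even
after a small increase of $p$. The reason is that a large matching would
contain long nests of pairs joining isolated vertices, and a moment bound
shows that too few pairs can lie in such a nest.
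\item If $q_n$ is close to one for some large $n$, then $1-q_n$ decays
exponentially after a small increase of $p$. Here we extend a matchable
interval until this first fails, and then restart on unexplored pairs.
This roughly squares the probability of failure.
\end{enumerate}
A sharp threshold theorem connects the two parts.

We write $f_n=1-q_n$, and a prime denotes the derivative in $p$ when it is
attached to $q_n$ or $f_n$. A \emph{run} of a finite set $V$ is a set of
consecutive elements of $V$. The following properties will be used
throughout.
\begin{enumerate}
\renewcommand{\labelenumi}{(M\arabic{enumi})}
\item Whether $V$ is matchable depends only on the pairs inside $V$ and on
the cyclic order of $V$. Thus every set of $2n$ vertices is matchable with
probability $q_n$, and $A_n$ is invariant under the rotations of $[1,2n]$.
\item If $W$ is a run of $V$ and both $W$ and $V\setminus W$ are
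matchable, then so is $V$. In particular $f_{m+n}\le f_m+f_n$.
\item If $x<y$ are paired in a planar matching of $V$, then $V\cap[x,y]$
is a union of pairs of this matching.
\end{enumerate}
For Russo's formula and the Harris and BK inequalities, see Chapter~2
of~\cite{Gri99}.

\subsection{Pivotal pairs and decomposition of matchings}
Let $\pi_n$ be the probability that $\{2n-1,2n\}$ is pivotal for $A_n$.
For $n\ge2$, we have
\begin{equation}\label{pivotal}
 A_{n-1}\setminus A_n\subset\{\{2n-1,2n\}\text{ is pivotal for }A_n\},
 \qquad \pi_n\le\frac{q_n'}{2n}.
\end{equation}
The inclusion follows from (M2). The inequality follows from Russo's
formula, because the $2n$ cyclically adjacent pairs are equally likely to
be pivotal.

The next proposition is a standard consequence of symmetry, as
in~\cite{FK96}.

\begin{prop}\label{threshold}
Let $0<p_1<p_2<1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
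\item If $q_n(p_2)\to0$, then $q_n(p_1)=O(n^{-a})$ for some $a>0$.
\item If $\limsup_nq_n(p_1)>0$, then $\liminf_nf_n(p_2)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Corollary~1.2 in~\cite{Tal94}, there is a universal $c>0$ such that
every increasing event $A$ depending on finitely many pairs satisfies
\[
 \frac{d}{dp}P(A)\ge cP(A)(1-P(A))
 \log\frac1{\max_eP(e\text{ is pivotal for }A)}.
\]
Every pair in $[1,2n]$ has at least $n$ distinct rotations, so for $A=A_n$
the maximum is at most $q_n'/n$. Separating the cases $q_n'\ge\sqrt n$ and
$q_n'<\sqrt n$, we get $(\log(q_n/f_n))'\ge c_0\log n$ with a universal
$c_0>0$. Both claims follow by integrating from $p_1$ to $p_2$.
\end{proof}

\begin{prop}\label{decomposition}
Let $K\ge2$, and let $\mu$ be a non-crossing partition of $[1,N]$ into
pairs and singletons. Then there is a non-crossing partition of $[1,N]$,
into $t$ classes say, such that
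\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item each class is a union of members of $\mu$;
\item each class has at most $2K$ elements, and at most one class has
fewer than $K$;
\item the classes consist of at most $2t-1$ maximal intervals in total.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $N$. If $N\le2K$, a single class will do. Otherwise,
let $W$ be a shortest interval which is a union of members of $\mu$ and
has at least $K$ elements. If its endpoints are paired, then removing them
shows $|W|\le K+1$. If not, then $W$ splits into two shorter intervals
which are unions of members of $\mu$, so $|W|\le2K-2$. Now delete $W$,
apply the induction hypothesis to the remaining ordered set, and put $W$
back as a new class. This creates no crossing and adds at most two
maximal intervals.
\end{proof}

\subsection{Exponential decay in the presence of isolated vertices}
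Let $r_K$ be the probability that $[1,12K]$ contains a matchable set which
has at least $K$ elements and is a union of at most two intervals.

\begin{prop}\label{subcriterion}
If $r_K(p)<1/81$ for some $K\ge2$, then $q_n(p)$ decays exponentially.
\end{prop}
\begin{proof}
Let $n$ be large and $h=\lfloor n/(2K)\rfloor-1$. On $A_n$, apply
Proposition~\ref{decomposition} to a planar matching of $[1,2n]$. There
are $t\ge n/K$ classes, and by (c) at most $(t-1)/2$ of them consist of
three or more maximal intervals. Hence we can select $h$ classes, each of
which is matchable, has between $K$ and $2K$ elements, and is a union of
at most two intervals.

Cut $\Z$ into windows $[2Ka+1,2K(a+1)]$, $a\in\Z$. At most $2h+4$ windows
meet $[1,2n]$. Reading $[1,2n]$ from left to right, write an opening
bracket at the minimum of each selected class, a closing bracket at its
maximum, and a separator between windows. At most $3^{4h+3}$ words can
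arise. Since the classes do not cross, the word determines for each class
the windows containing its minimum and its maximum. The class lies in the
union $U$ of these windows and their neighbors, and it is a union of at
most two runs of $U$.

As $|U|\le12K$, a given $U$ contains such a matchable set with probability
at most $r_K$. The classes are disjoint, so the BK inequality yields
$q_n\le3^{4h+3}r_K^h$.
\end{proof}

Let
\begin{equation}
 \rho=\rho(p)=P(A_n\text{ fails for all }n\ge1).
\end{equation}
The intervals starting at a vertex and those ending at it have no pair in
common, so each vertex is isolated with probability $\rho^2$. The ergodic
theorem gives
\begin{equation}\label{ergodic}
 \max_{I}\bigl|\#\{x\in I:x\text{ is isolated}\}-\rho^2|I|\bigr|=o(N)
 \quad\text{almost surely},
\end{equation}
where $I$ ranges over the subintervals of $[-N,N]$. By (M3), a matchable
interval contains no isolated vertex.

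For $1\le m\le N$, let $H_{m,N}$ be the event that, for every integer
$s\in[m,N]$, the interval $[1-2s,2s]$ contains a matchable interval with
at least $s$ elements. In the next bound, all that matters is that the
exponent exceeds $1/2$.

\begin{prop}\label{arm}
If $\rho>0$, then $P(H_{m,N})=O(N^{-3/5})$ for each fixed $m$.
\end{prop}
\begin{proof}
Fix an even integer $\Lambda\ge135^5$. A \emph{cell} of level $i$ is an
interval $[a\Lambda^i+1,(a+1)\Lambda^i]$ with $a\in\Z$. For a cell $Q$, let
$\tilde Q$ be the union of $Q$ and its two neighbors of the same level.
We call $Q$ \emph{marked} if $\tilde Q$ contains a matchable interval with
at least $|Q|/2$ elements. By~\eqref{ergodic}, we can choose $i_0$ such
that $\Lambda^{i_0}\ge2m$ and every cell of level at least $i_0$ is marked
with probability at most $1/\Lambda$.

For a cell $Q$ of level $i\ge i_0$, let $X_Q$ be the number of $x\in Q$
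such that the cells of levels $i_0,\ldots,i$ containing $x$ are all
marked. Put $M_i=E[X_Q^3]$. The variable $X_Q$ depends only on the pairs
inside $\tilde Q$, and $P(X_Q>0)\le1/\Lambda$.

If $Q$ has level $i+1$, then $X_Q$ is at most the sum of $X_{Q_1}$ over
the cells $Q_1\subset Q$ of level $i$. Group these cells by their index
modulo $3$. Each group gives independent variables $Y_1,\ldots,Y_l$ with
$l\le\Lambda$. Let $S_j$ be the number of $k\ne j$ with $Y_k>0$. It is
independent of $Y_j$ and is dominated by a binomial variable of mean one,
so $E[(1+S_j)^2]\le5$. H\"older's inequality, applied to the nonzero
terms, gives
\[
 E\Bigl[\Bigl(\sum_jY_j\Bigr)^3\Bigr]
 \le\sum_jE[(1+S_j)^2Y_j^3]\le5\Lambda M_i.
\]
Adding the three groups by Minkowski's inequality, we obtain
$M_{i+1}\le135\Lambda M_i\le\Lambda^{6/5}M_i$. Therefore
$E[X_Q]\le M_i^{1/3}=O(\Lambda^{2i/5})$ for $Q$ of level $i$.

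Suppose that $\Lambda^i\le2N$. If the translate of $H_{m,N}$ by $x\in Q$
occurs, then $x$ is counted in $X_Q$, as we see by taking $s=\Lambda^j/2$
for $i_0\le j\le i$. Thus $\Lambda^iP(H_{m,N})\le E[X_Q]$. The claim
follows by taking the largest such $i$.
\end{proof}

We now count the pairs for which this event occurs both on the inside and
on the outside. The count is in the spirit of the bound of van den Berg
and Kesten~\cite{BK85} on the one-arm probability in planar percolation.

\begin{prop}\label{isolated}
If $\rho>0$, then $r_K\to0$ as $K\to\infty$.
\end{prop}
\begin{proof}
Fix $m\ge1$. Call $x$ \emph{regular} if, for every integer $s\ge m$, each
of $[x-2s,x-s]$ and $[x+s,x+2s]$ contains an isolated vertex. Let
$\beta_m$ be the probability that a given vertex is not regular.
By~\eqref{ergodic}, $\beta_m\to0$ as $m\to\infty$. Let $G_K$ be the event
that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
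\item every union of at most two subintervals of $[1,12K]$ with at least
$K$ elements contains at least $\rho^2K/2$ isolated vertices, and
\item at most $\rho^2K/16$ vertices of $[1,12K]$ are not regular.
\end{enumerate}
By~\eqref{ergodic} and Markov's inequality,
\begin{equation}\label{good}
 \limsup_{K\to\infty}P(G_K^c)\le192\beta_m/\rho^2.
\end{equation}

Put $N=\lfloor\rho^2K/64\rfloor$, and let $K$ be so large that $N\ge m$.
For $y-x>4N$, consider the two sequences
\begin{gather}
 x-2N,\ldots,x-1,\ y+1,\ldots,y+2N,\label{outer}\\
 y-2N,\ldots,y-1,\ x+1,\ldots,x+2N.\label{inner}
\end{gather}
We call $(x,y)$ \emph{two-sided} if $H_{m,N}$ occurs for each sequence
when its terms are relabeled $1-2N,\ldots,2N$. The sequences are disjoint
and each is in cyclic order. Hence this event has probability
$P(H_{m,N})^2$. By Proposition~\ref{arm}, the expected number of two-sided
pairs in $[1,12K]$ is $O(K^{4/5})$.

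Suppose that $G_K$ occurs and that $V$ is a set as in the definition of
$r_K$. Write $V=I\cup J$, where the interval $I$ lies to the left of the
interval $J$, and fix a planar matching of $V$. Let $\{x_i,y_i\}$,
$1\le i\le t$, be its pairs joining $I$ to $J$. They do not cross, so we
may number them in such a way that
\[
 x_1<\cdots<x_t<y_t<\cdots<y_1.
\]
By (M3), a vertex paired within $I$ or within $J$ is not isolated. Thus
every isolated vertex of $V$ is one of the $x_i$ or $y_i$, and
$t\ge\rho^2K/4$ by (i). It follows from (ii) that at least $\rho^2K/8$
indices $i$ satisfy $2N<i\le t-2N$ and have both $x_i$ and $y_i$ regular.

We claim that $(x_i,y_i)$ is two-sided for each such $i$. We have
$y_i-x_i>4N$, $[x_i-2N,x_i+2N]\subset I$ and $[y_i-2N,y_i+2N]\subset J$.
Let $m\le s\le N$. By regularity, there are $j,l<i$ such that $x_i-x_j$
and $y_l-y_i$ belong to $[s,2s]$. For $k=\max\{j,l\}$, both $x_i-x_k$ and
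$y_k-y_i$ are at most $2s$, and one of them is at least $s$. The set
\[
 [x_k,x_i-1]\cup[y_i+1,y_k]
\]
is matchable by (M3), so it is an interval of the required kind
in~\eqref{outer}. In the same way, there are $j,l>i$ with $x_j-x_i$ and
$y_i-y_l$ in $[s,2s]$. For $k=\min\{j,l\}$, the set
$[y_k,y_i-1]\cup[x_i+1,x_k]$ is an interval of the required kind
in~\eqref{inner}. This proves the claim.

Markov's inequality now gives $r_K\le P(G_K^c)+O(K^{-1/5})$. In view
of~\eqref{good}, it remains to let $K\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Construction of perfect matchings}
The following criterion is proved by a block version of the greedy
algorithm. Greedy algorithms for related models are analyzed
in~\cite{GK20,KZZ25}.

\begin{prop}\label{supercriterion}
If for some $K\ge1$
\begin{equation}\label{supercond}
 \max\{f_K(p),f_{K+1}(p)\}<\frac{1-p}{20K},
\end{equation}
then $f_n(p)$ decays exponentially.
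\end{prop}
\begin{proof}
Let $\eta=1/(20K)$. Let $B$ be an interval of $2K$ vertices, and let
$x,y\notin B$ be two vertices on the same side of $B$. We say that $B$
\emph{absorbs} $x,y$ if $B\cup\{x,y\}$ has a planar matching which does
not use $\{x,y\}$. This does not depend on the state of $\{x,y\}$, so it
fails with probability at most $f_{K+1}/(1-p)\le\eta$.

Write $n=tK+b$ with $0\le b<K$, and assume $t\ge10K$. We shall repeatedly
delete a matchable run from the remaining vertices of $[1,2n]$. By (M2),
$A_n$ occurs if all vertices get deleted. Put the first $2b$ vertices on a
stack, and cut the others into $t$ blocks of length $2K$. We treat the
blocks $B$ from left to right as follows.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If the stack is empty, test whether $B$ is matchable. If so, call
$B$ \emph{spare} and leave it in place.
\item If the stack is not empty, test whether $B$ absorbs the two
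rightmost vertices of the stack. If so, delete them together with $B$.
\item If the test fails, add the vertices of $B$ to the stack.
\end{enumerate}
At each stage, the remaining vertices to the left of $B$ are the spare
blocks followed by the stack. Hence (ii) deletes a run.

The test for $B$ only uses pairs whose right endpoint is in $B$. Given the
earlier tests, it therefore fails with probability at most $\eta$. Except
on an event of exponentially small probability, at most $t/(10K)$ tests
fail. In that case at most $2K+t/5\le2t/5$ vertices are ever put on the
stack. So at most $t/5$ blocks are deleted, and at least $t/2$ are spare.

We next treat the spare blocks $B$ from right to left. If the stack is not
empty and $B$ absorbs its two leftmost vertices, we delete them together
with $B$. Otherwise we delete $B$ alone. In both cases a matchable run is
deleted. No earlier test has used a pair joining $B$ to the stack. The
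pairs inside $B$ have been used only to learn that $B$ is matchable. Thus,
given the outcomes of all earlier tests, the absorption fails with
probability at most $\eta/(1-\eta)<1/10$. We need at most $t/5$ successes,
and at least $t/2$ blocks are available. Hence the stack is emptied except
on an event of exponentially small probability.
\end{proof}

To verify~\eqref{supercond}, we consider
\begin{equation}
 \Phi(L,p)=\max_{L\le k\le6L}f_k(p).
\end{equation}

\begin{prop}\label{restart}
For every integer $L\ge2$ and $0<p<p+\eps<1$,
\[
 \Phi(4L,p+\eps)\le\frac{15}{\eps}\,\Phi(L,p)^2.
\]
\end{prop}
\begin{proof}
Let $4L\le n\le8L$. Cut $[1,2n]$ into consecutive intervals $I_1,I_2,I_3$
of lengths $2n_1,2n_2,2n_3$, where the $n_i$ differ by at most one. Every
$n_i$ and every $n-n_i$ belongs to $[L,6L]$.

If $A_n$ fails, then one of the $I_i$ is not matchable. The probability
that at least two of them are not matchable is at most $3\Phi(L,p)^2$.
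Suppose that only $I_2$ is not matchable. Then $A_{n_1}$ occurs, whereas
$A_{n_1+n_2}$ fails by (M2). So there is $k$ with $n_1<k\le n_1+n_2$ such
that $A_{k-1}\setminus A_k$ occurs. For this $k$, the pair $\{2k-1,2k\}$
is pivotal for $A_k$, and $[2k-1,2n]$ is not matchable. These two events
are independent, because $\{2k-1,2k\}$ is the only pair common to the two
intervals and the first event does not depend on it. By~\eqref{pivotal},
this case has probability at most
\[
 \sum_{k=n_1+1}^{n_1+n_2}\pi_kf_{n-k+1}
 \le\Phi(L,p)\sum_{k=n_1+1}^{n_1+n_2}\frac{q_k'(p)}{2k}.
\]
The cases of $I_1$ and $I_3$ are the same after a rotation.

We integrate these bounds over the parameters between $p$ and $p+\eps$.
Each $f_k$ is decreasing, the integral of $q_k'$ is at most
$f_k(p)\le\Phi(L,p)$, and the coefficients $1/(2k)$ above add up to at
most $1/2$. Therefore
\[
 \eps f_n(p+\eps)\le\Bigl(3\eps+\frac32\Bigr)\Phi(L,p)^2\le5\Phi(L,p)^2.
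\]
Every integer in $[4L,24L]$ is a sum of at most three integers in
$[4L,8L]$, so the claim follows from (M2).
\end{proof}

\begin{prop}\label{bootstrap}
If $\liminf_nf_n(p_1)=0$, then for each $p\in(p_1,1)$ the
condition~\eqref{supercond} holds for some $K$.
\end{prop}
\begin{proof}
Let $\eps=(p-p_1)/2$. We first pass from one good length $M$ to a whole
range of lengths. For $k>M$, \eqref{pivotal} gives
\[
 f_k+\frac{f_k'}{2M}\le f_{k-1}.
\]
Set $f_k(u)=1$ for $u\le0$, and let $\xi_1,\xi_2,\ldots$ be independent
exponential variables of mean one. Multiplying the inequality at parameter
$u$ by $e^{2Mu}$ and integrating, we get
$f_k(u)\le E[f_{k-1}(u-\xi_1/(2M))]$. For $0\le l\le\eps M$, iteration and
Chebyshev's inequality yield
\[
 f_{M+l}(p_1+\eps)\le f_M(p_1)+P(\xi_1+\cdots+\xi_l>2\eps M)
 \le f_M(p_1)+\frac1{\eps M}.
\]
Let $R=\lceil2/\eps\rceil$ and let $M$ be large. Every $n\in[RM,6RM]$ is a
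sum of $\lfloor n/M\rfloor\le6R$ integers between $M$ and $(1+\eps)M$.
Hence
\[
 \Phi(RM,p_1+\eps)\le6R\Bigl(f_M(p_1)+\frac1{\eps M}\Bigr).
\]
By the assumption, we can thus find $L\ge2$ with
$\Phi(L,p_1+\eps)\le\eps/240$.

Now apply Proposition~\ref{restart} repeatedly, with the increments
$\eps2^{-i-1}$, $i\ge0$. By induction,
\[
 \Phi(4^iL,p-\eps2^{-i})\le\frac{\eps}{240}\,8^{-i}
 \quad\text{for all }i\ge0.
\]
Therefore~\eqref{supercond} holds with $K=4^iL$ when $i$ is large.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{main}]
Define
\[
 p_c=\sup\{p\in(0,1):q_n(p)\to0\}.
\]
The number of non-crossing pairings of $[1,2n]$ is a Catalan number, which
is at most $4^n$. Hence $q_n\le(4p)^n$ and $p_c\ge1/4$. Since $0<q_n<1$,
it is enough to prove the exponential bounds for large $n$.

Let $p<p+\eps<p_c$. For $1\le m<N$, we have
\[
 \bigcup_{k=m}^NA_k\subset A_N\cup\bigcup_{k=m+1}^N(A_{k-1}\setminus A_k).
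\]
We use~\eqref{pivotal} and integrate over the parameters between $p$ and
$p+\eps$ to obtain
\[
 P_p\Bigl(\bigcup_{k=m}^NA_k\Bigr)
 \le q_N(p+\eps)+\sum_{k>m}\frac{q_k(p+\eps)}{2\eps k}.
\]
By Proposition~\ref{threshold}-(a), it follows that
$P_p(\bigcup_{k\ge m}A_k)\le1/2$ for some $m$. If the pairs $\{1,2k\}$,
$1\le k<m$, are closed, then $A_1,\ldots,A_{m-1}$ fail. So the Harris
inequality gives $\rho(p)\ge(1-p)^m/2>0$. Propositions~\ref{isolated}
and~\ref{subcriterion} now show that $q_n(p)\le e^{-cn}$. Moreover, by
(M1),
\[
 P(D_n\le2\alpha n)\le\sum_{j\le\alpha n}\binom{2n}{2j}q_{n-j},
\]
which tends to zero if $\alpha>0$ is small. Thus $\delta(p)>0$, and (1) is
proved.

To see that $p_c\le1/2$, read the vertices from left to right. Pair each
vertex with the last unmatched vertex before it, provided that there is
one and the pair is open. The chosen pairs do not cross. For $p=1/2$, the
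number of unmatched vertices is a reflected simple random walk, so
$\delta(1/2)=0$. By (1), $p_c\le1/2$.

Assertion (2) follows from Propositions~\ref{threshold}-(b),
\ref{bootstrap} and~\ref{supercriterion}.

Finally, suppose that $\rho(p_c)>0$. Then $r_K(p_c)<1/81$ for some $K\ge2$
by Proposition~\ref{isolated}. As $r_K$ is a polynomial, the same holds at
some $p>p_c$, and Proposition~\ref{subcriterion} contradicts the
definition of $p_c$. Hence $\rho(p_c)=0$. This means that almost surely
every vertex is the left endpoint of a nonempty matchable interval.
Concatenating such intervals, we see that $A_n$ occurs infinitely often.
Similarly, if~\eqref{supercond} held at $p_c$, then it would hold at some
$p<p_c$, which is impossible. Together with $p_c\le1/2$, this
proves~\eqref{critical}.
\end{proof}

\section{Applications}\label{applications}
\subsection{Exponential growth of the number of matchings}
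Let $Z(a,b)$ be the number of planar matchings of $[2a+1,2b]$. For
$a\le b\le c$, we have $Z(a,c)\ge Z(a,b)Z(b,c)$. Kingman's theorem does
not apply directly, because $Z$ vanishes with positive probability.

\begin{thm}\label{growth}
For each $p>p_c$, there is a constant $\gamma(p)>0$ such that
\[
 \lim_{n\to\infty}\frac1n\log Z(0,n)=\gamma(p)\quad\text{almost surely}.
\]
\end{thm}

For the positivity we count favorable local events at regeneration times,
a technique used in~\cite{FY12} for open paths in oriented percolation.
For the convergence we adapt the covering argument of~\cite{Ste89}.

\begin{proof}
By Theorem~\ref{main}-(2) and the Borel--Cantelli lemma, almost surely for
all large $n$,
\begin{equation}\label{long}
 Z(a,b)\ge1\quad\text{whenever }0\le a<b\le n\text{ and }b-a\ge\sqrt n.
\end{equation}
The variables $\Gamma_a=\limsup_nn^{-1}\log Z(a,n)$ have a common law and
lie between $0$ and $\log4$. Since $\Gamma_0\ge\Gamma_a$ on $A_a$,
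\[
 E|\Gamma_0-\Gamma_a|=2E[(\Gamma_a-\Gamma_0)^+]\le2f_a\log4\to0
 \quad\text{as }a\to\infty.
\]
The variable $\Gamma_a$ depends only on the pairs to the right of $2a$. By
Kolmogorov's zero-one law, $\Gamma_0$ is thus almost surely equal to a
constant $\gamma$.

Let $\tau_a=\min\{k\ge2:Z(a,a+k)\ge1\}$. It has finite mean, since
$P(\tau_a>k)\le f_k$ for $k\ge2$. Put $a_0=0$ and
$a_{i+1}=a_i+\tau_{a_i}$. The event $\{\tau_a=k\}$ depends only on the
pairs inside $[2a+1,2a+2k]$, so the vectors
$(a_{i+1}-a_i,Z(a_i,a_{i+1}))$ are independent and identically
distributed. If $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{1,4\}$ are open,
then $Z(0,a_1)=2$. The law of large numbers gives
$\gamma\ge p^4\log2/E[\tau_0]>0$.

Let $0<\eps<\min\{\gamma,1\}$. The variables
\[
 \sigma_a=\min\{k\ge1:Z(a,a+k)\ge e^{(\gamma-\eps)k}\}
\]
are almost surely finite, so we can choose $K$ with
$E[\tau_0;\sigma_0>K]\le\eps$. Starting at $0$, move from $a$ to
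$a+\sigma_a$ if $\sigma_a\le K$, and to $a+\tau_a$ otherwise. Stop at the
first position $a$ with $n-a<2\lceil\sqrt n\rceil$. For large $n$, each
step has length at most $\lceil\sqrt n\rceil$ by~\eqref{long}. Hence the
final position satisfies $n-a\ge\sqrt n$, and so $Z(a,n)\ge1$. By the
ergodic theorem, the steps of the second kind have total length at most
\[
 \sum_{a=0}^{n-1}\tau_a1_{\{\sigma_a>K\}}\le(\eps+o(1))n.
\]
Therefore $\liminf_nn^{-1}\log Z(0,n)\ge(\gamma-\eps)(1-\eps)$, and we let
$\eps\downarrow0$.
\end{proof}

\subsection{Finite size corrections}
The simulations in~\cite{LVTN13} suggest that $E[D_n]/(2n)-\delta(p)$
decays like $n^{-\alpha}$ for $p<p_c$, with $0.8\le\alpha\le1$. That paper
also considers the pinching energy at zero temperature, which up to a
constant factor is
\[
 \Delta_n=2E[D_n]-E[D_{2n}].
\]
It takes $\Delta_n\to0$ as the criterion for the absence of a glassy phase
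and conjectures that the resulting threshold is $p_c$. The next theorem
gives power law bounds with exponents $1/2$ and $1$, up to a logarithm. It
also proves the conjecture in this zero temperature form. We make no claim
about positive temperatures.

\begin{thm}\label{finite}
If $p>p_c$, then $E[D_n]$ and $\Delta_n$ decay exponentially. If $p<p_c$,
then $\Delta_n\ge2p\delta(p)^2>0$ and
\[
 \frac{p\delta(p)^2}{2n}\le\frac{E[D_n]}{2n}-\delta(p)
 \le C\sqrt{\frac{\log n}{n}}
\]
for all $n\ge2$, where $C$ is a universal constant.
\end{thm}
\begin{proof}
The first assertion follows from $0\le\Delta_n\le2E[D_n]\le4nf_n$.

Let $p<p_c$. In each of $[1,2n]$ and $[2n+1,4n]$, choose independently a
uniformly random matchable subset of the largest size. By rotation
invariance, each vertex is missed with probability $E[D_n]/(2n)\ge\delta$.
If both $2n$ and $2n+1$ are missed and they form an open pair, then this
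pair can be added. Hence $\Delta_n\ge2p\delta^2$. Since
$E[D_{2n}]\ge4n\delta$, we also get $E[D_n]-2n\delta\ge p\delta^2$.

For the upper bound we follow the block method of~\cite{Ale94}. The
sequence $e_k=E[D([1,k])]-k\delta$ is nonnegative and subadditive. Fix
$K\ge2$ and put $a=\min_{K\le k\le2K}e_k$. Apply
Proposition~\ref{decomposition} to an optimal partial matching of $[1,N]$,
regarding the unmatched vertices as singletons. We obtain a non-crossing
partition which satisfies (b) and for which
\[
 D([1,N])\ge\sum_BD(B),
\]
the sum being over its classes. A non-crossing partition is determined by
the set of minima and the set of maxima of its classes. There are at most
$N/K+1$ classes, so for large $N$ at most $\exp(C_1N(\log K)/K)$
partitions can arise, where $C_1$ is universal.

For each fixed partition, $\sum_BD(B)$ has mean at least
$N\delta+a(N/(2K)-1)$. It changes by at most $2$ when we alter all pairs
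with a given right endpoint. By the bounded differences
inequality~\cite{McD89}, it falls below its mean by more than $\lambda$
with probability at most $\exp(-\lambda^2/(2N))$. Take
$\lambda=2N\sqrt{C_1(\log K)/K}$, sum over the partitions and let
$N\to\infty$. Comparing with~\eqref{delta}, we find
$a\le4\sqrt{C_1K\log K}$.

Given $l\ge4$, we use this with $K=\lfloor l/2\rfloor$. By subadditivity,
$e_l\le4\sqrt{C_1l\log l}+e_j$ for some $j\le\lceil l/2\rceil$. Iterating,
we conclude that $e_l=O(\sqrt{l\log l})$ uniformly in $p$.
\end{proof}

\subsection{Width of the transition}
The data in~\cite{LVTN13} indicate a transition window of width $n^{-\nu}$
with $\nu\approx1/2$. We show that no larger exponent is possible. The
bound is of the type introduced in~\cite{CCFS86}. A direct use of that
argument would only give $\nu\le1$, since $A_n$ depends on the order of
$n^2$ pairs.

\begin{thm}\label{window}
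There is a universal constant $C$ such that, for $1/5\le p\le3/5$ and
$N\ge2$,
\[
 \frac1N\sum_{n=N}^{2N-1}q_n'(p)\le C\sqrt N\log N.
\]
In particular, if $\nu>0$ and $q_n(p_c+xn^{-\nu})$ converges to a
nonconstant function of $x\in\mathbb{R}$, then $\nu\le1/2$.
\end{thm}
\begin{proof}
Let $n\ge2$. The covariance of $1_{A_n}$ with the number of open
cyclically adjacent pairs of $[1,2n]$ equals $2np(1-p)\pi_n$. The
Cauchy--Schwarz inequality thus gives $\pi_n\le n^{-1/2}$. Put
$u_n=P(A_{n+1}\setminus A_n)$. By~\eqref{pivotal}, we have
$u_n\le q_{n+1}-q_n+\pi_{n+1}$, and hence
\begin{equation}\label{gain}
 \sum_{n=N}^{2N-1}u_n\le1+\sqrt N.
\end{equation}

Let $J$ be the set of $y\in[1,2n-1]$ such that $[1,y-1]$ and $[y+1,2n-1]$
are both matchable. Then $|J|\le n$, and $A_n$ occurs if and only if
$\{y,2n\}$ is open for some $y\in J$. Russo's formula and rotation
invariance give
\[
 q_n'=nE[|J|(1-p)^{|J|-1}].
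\]
Suppose that $J\ne\emptyset$, that $\{y,2n\}$ is closed for all $y\in J$,
and that $\{2n,2n+1\}$ and $\{\min J,2n+2\}$ are open. Then
$A_{n+1}\setminus A_n$ occurs, so
\[
 u_n\ge p^2E[(1-p)^{|J|};J\ne\emptyset].
\]
Separating the cases $|J|\le10\log n$ and $|J|>10\log n$, we obtain
$q_n'\le C_2u_nn\log n+2$ with a universal $C_2$. The first assertion now
follows from~\eqref{gain}.

Under the assumption of the second assertion, monotonicity shows that for
some $M$ the average $N^{-1}\sum_{n=N}^{2N-1}q_n$ increases by at least a
positive constant between $p_c-MN^{-\nu}$ and $p_c+MN^{-\nu}$, for all
large $N$. Thus $N^{1/2-\nu}\log N$ is bounded away from zero, and
$\nu\le1/2$.
\end{proof}

\end{document}
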